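\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\div{{\rm div}\,}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\R{\mathcal R}
\def\n{{\bf n}}
\def\bu{{\bf u}}
\def\bF{{\bf F}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{[\![#1]\!]}

\begin{document}

\title{\bf Existence and stability of current-vortex sheets\\ in collisionless plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider kinetic magnetohydrodynamics, the guiding-center model of a collisionless plasma, in three space dimensions. We prove the local-in-time existence and uniqueness of smooth nonplanar current-vortex sheets under a pointwise condition on the kinetic dispersion relation. The proof combines the secondary symmetrization known from fluid models with an elliptic estimate for the total pressure at the frequencies where Landau damping has the wrong sign. The condition holds for single-peaked, firehose and mirror stable plasmas when the velocity jump is small. We also show that some sheets are violently unstable although they satisfy the stability condition of the fluid theory.
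\end{abstract}

\section{Introduction}

Many space plasmas are so dilute that collisions play almost no role in their dynamics. On scales much larger than the Larmor radius they are described by kinetic magnetohydrodynamics (KMHD), the model of Kruskal and Oberman, Grad, and Kulsrud \cite{KO,Gr,Ku}. The plasma moves like a fluid across the magnetic field, while its particles stream along the field lines. Boundaries between such plasmas, for example the magnetopause, are commonly modelled as current-vortex sheets.

To our knowledge, the existence of nonplanar current-vortex sheets has been proved only for fluid models, which omit Landau damping. Here we prove it for KMHD, with any number of species and without assumptions of symmetry, smallness or analyticity.
\par\bigskip

Let $B$ be the magnetic field, $b=B/|B|$, and $\Pi=I-b\otimes b$. Let $U\perp B$ be the drift velocity and $E$ the parallel electric field. Each of finitely many species has a mass $m>0$, a charge $e\ne0$, and a distribution $f(t,x,v,\mu)\ge0$ in the parallel velocity $v\in\mathbb R$ and the magnetic moment $\mu\ge0$. We omit the species index, write $\sum$ for the sum over species, and put
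\[
\av{\psi}=\sum\int\psi f\,|B|\,dv\,d\mu,\qquad h=\mu|B|,\qquad D=\partial_t+(U+vb)\cdot\nabla,
\]
\[
\rho=\av m,\quad \rho u=\av{mv},\quad p_\parallel=\av{m(v-u)^2},\quad p_\perp=\av h,\quad q=p_\perp+\tfrac12|B|^2 .
\]
The KMHD equations read \cite{Ku}
\begin{gather}
\partial_tB=\nabla\times(U\times B),\qquad \div B=0,\label{ind}\\
Df+\Bigl(\frac{eE-\mu\, b\cdot\nabla|B|}{m}-b\cdot DU\Bigr)\partial_vf=0,\label{kin}\\
\mathcal F:=\Pi\bigl\{\av{mD(U+vb)}+\nabla q-(|B|^2+p_\perp)\,b\cdot\nabla b\bigr\}=0,\label{mom}\\
\av e=\av{ev}=0.\label{neu}
\end{gather}
The continuity equation and the parallel momentum balance follow from \eqref{kin}. The field $E$ is determined by the quasineutrality conditions \eqref{neu}.

A {\it current-vortex sheet} is a closed surface $\Gamma(t)$ that divides $\mathbb T^3$ into regions $\Omega^\pm(t)$, together with solutions of \eqref{ind}--\eqref{neu} in these regions such that
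\begin{equation}\label{bc}
B^\pm\cdot\n=0,\qquad U^\pm\cdot\n=\mbox{normal speed of }\Gamma(t),\qquad q^+=q^-\quad\mbox{on }\Gamma(t).
\end{equation}
``Smooth'' means $C^\infty$ up to $\Gamma(t)$ from either side, with $f$ compactly supported in $(v,\mu)$. Initial data $(\Gamma,B_0,U_0,f_0)$ are {\it compatible} if they satisfy the constraints $\div B=U\cdot B=0$ and \eqref{neu}, and if the power series in $t$ determined by the equations satisfy \eqref{bc} to all orders.

The stability conditions involve the response of the plasma at a point to a wave with frequency $\omega$, $\Im\omega>0$, and parallel wave number $k\in\mathbb R$:
\begin{gather*}
Q=\rho\bigl((\omega-ku)^2-c_A^2k^2\bigr),\qquad \rho c_A^2=|B|^2+p_\perp-p_\parallel,\\
S[\psi]=\Bigl\langle\frac{\psi}{m(\omega-kv)^2}\Bigr\rangle,\qquad
K=|B|^2+2p_\perp+k^2\Bigl(S[h^2]-\frac{S[eh]^2}{S[e^2]}\Bigr).
\end{gather*}
The functions $S[\psi]$ extend smoothly to $\Im\omega\ge0$, $(\omega,k)\neq0$. For a compact interval $I$, possibly a single point, let $\epsilon_I(v)=1$ to the left of $I$ and $\epsilon_I(v)=-1$ to its right. We say that {\bf condition (A)} holds at a point $x$ with the interval $I$ if:
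\begin{itemize}
\item[(A1)] $B\ne0$, $\rho>0$, $c_A^2>0$ (the firehose condition), and $I\subset(u-c_A,u+c_A)$.
\item[(A2)] $S[e^2]\neq0$ and $K\ne0$ for $\Im\omega\ge0$, $(\omega,k)\ne0$. Moreover, $Q/K\notin[0,\infty)$ if $\Im\omega>0$, or if $\omega\in kI$ and $k\ne0$.
\item[(A3)] At $x$ we have $\epsilon_I\partial_vf>0$ wherever $v\notin I$ and $f>0$. For every open $I'\supset I$ there is $C$ such that $|b\cdot\nabla f|\le C\epsilon_I\partial_vf$ for $v\notin I'$ at all points near $x$.
\end{itemize}
Thus (A2) is a Penrose-type condition, and (A3) excludes bumps in the tails of $f$.

At a point of $\Gamma$ where $B^+\times B^-\neq0$, there is exactly one Galilean frame in which $U^+=U^-=0$. In this frame the two plasmas flow along their fields, and the velocity jump is $u^+b^+-u^-b^-$. For a wave vector $\ell$ tangent to $\Gamma$ put $k^\pm=\ell\cdot b^\pm$, evaluate $Q^\pm,K^\pm$ at $(\omega,k^\pm)$, and define
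\[
(\kappa^\pm)^2=|\ell|^2-(k^\pm)^2-\frac{Q^\pm}{K^\pm},\quad \Re\kappa^\pm>0,\qquad
\Delta(\omega,\ell)=\frac{Q^+}{\kappa^+}+\frac{Q^-}{\kappa^-}.
\]
At $\omega=k^\pm=0$ the quotient $Q^\pm/K^\pm$ is $0$ by continuity. We say that {\bf condition (S)} holds at the point if $B^+\times B^-\ne0$, if in this frame (A) holds on both sides with intervals $I^\pm\ni0$, and if
\begin{equation}\label{lop}
(\kappa^\pm)^2\notin(-\infty,0]\quad\mbox{and}\quad\Delta(\omega,\ell)\ne0
\end{equation}
for all $(\omega,\ell)\neq0$ with $\Im\omega>0$ or $\omega\in k^+I^+\cup k^-I^-$.

Our main result is the following.

\begin{theorem}\label{t1}
Let smooth compatible initial data satisfy {\rm(A)}, with some interval, at every point of $\Omega^\pm$, and {\rm(S)} at every point of $\Gamma$. Then for some $T>0$ problem \eqref{ind}--\eqref{bc} has a unique smooth solution on $[0,T]$ with these data.
\end{theorem}

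The other two results concern planar sheets between constant states. We call a state {\it single-peaked} if every $f$ is even in $v-u$, if $(v-u)\partial_vf<0$ wherever $f>0$ and $v\ne u$, and if the firehose condition and the mirror condition $K(u,1)>0$ hold. For isotropic distributions $\rho c_A^2=K(u,1)=|B|^2$, so the last two conditions are automatic.

\begin{theorem}\label{t2}
Consider a planar sheet between single-peaked states with $B^+\times B^-\ne0$ and $|u^\pm|<c_A^\pm$. For $0\le\vartheta\le1$ translate the distributions so that their peaks are at $\vartheta u^\pm$, and let $I^\pm$ be the segment between $0$ and $\vartheta u^\pm$. If for every $\vartheta$ condition \eqref{lop} holds at the real frequencies $\omega\in k^+I^+\cup k^-I^-$, $\ell\neq0$, then the sheet satisfies {\rm(S)}. In particular, for given profiles and fields, {\rm(S)} holds when the velocity jump is sufficiently small.
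\end{theorem}

\begin{theorem}\label{t3}
{\rm(a)} If the states of a planar sheet satisfy {\rm(A)} and $\Delta$ has a zero with $\Im\omega>0$, then the linearized problem has normal modes with arbitrarily large growth rates.

{\rm(b)} Let the states be as in the first sentence of Theorem \ref{t2}, with $u^-=0$, $u^+\neq0$ and $f^+|_{v=0}\not\equiv0$. Replace $f^-(v,\mu)$ by $M^{5/2}f^-(\sqrt M v,M\mu)$, which multiplies the density by $M$ and keeps the pressures. Then such a zero exists for all large $M$.
\end{theorem}

Sections 2--4 contain the proof of Theorem \ref{t1}, and Section 5 those of Theorems \ref{t2} and \ref{t3}. First we compare these statements with earlier work.
\par\bigskip

In ideal compressible MHD, Trakhinin \cite{T05} found a sufficient stability condition by a {\it secondary symmetrization}. One adds to the energy a multiple $\lambda^\pm$ of a conserved quantity of cross-helicity type, and chooses $\lambda^\pm$ so that the boundary flux cancels. Nonlinear existence was proved by Chen and Wang \cite{CW} and Trakhinin \cite{T09}. Freist\"uhler and Trakhinin \cite{FT} constructed the symmetrization for relativistic MHD. For incompressible sheets see \cite{SWZ,LX}. The closest result on collisionless interfaces that we know of is \cite{T23}, which treats the plasma-vacuum problem for the Chew--Goldberger--Low fluid closure.

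On the kinetic side, the force in \eqref{kin} is one derivative less regular than $B$. This difficulty is familiar from the Vlasov--Benney equation, studied by Bardos and Besse \cite{BB} and by Han-Kwan and Rousset \cite{HR}. From \cite{HR} we take the idea that velocity averages along characteristics regain the derivative and have the Penrose function as their symbol; Lemma \ref{avg} is a version of this. These works have no free boundary.

We use the choice of $\lambda^\pm$ from \cite{T05,FT} in a geometric form. The two families of field lines form a net on $\Gamma(t)$, whose knots move with the velocity $V$ of the frame in (S). Differentiation along $V$ is a multiplier that respects \eqref{bc}. In a fluid it produces a conserved energy. In KMHD it does not, because particles that resonate with a wave of phase velocity between $0$ and $u^\pm$ produce a source of the wrong sign. This source is of principal order, however small the velocity jump is. The new step is to control it by an elliptic transmission problem for the total pressure, which holds at exactly these frequencies.

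The source is a real effect. The condition of \cite{T05} requires $|u^\pm|$ to be below the cusp speed on each side, and for $u^-=0$ it does not restrict the density ratio. By Theorem \ref{t3}(b) no such condition can be sufficient in KMHD. The mechanism is that of negative-energy surface waves, known for viscous plasmas from Ruderman and Goossens \cite{RG}.

\begin{remark}\rm
By Theorem \ref{t3}(a), the requirement $\Delta\neq0$ for $\Im\omega>0$ cannot be dropped from the linear theory. We do not claim that the other parts of (S) are necessary. Condition (A3) holds, with $I\ni u(x)$, for $f=n(x)F\bigl(m(v-u)^2/2T_\parallel(x)+h/T_\perp(x)\bigr)$, where $n>0$ and $F$ is convex and compactly supported on $[0,\infty)$. The simplest compatible data are those that agree near $\Gamma$ with a steady sheet.
\end{remark}

\section{Reduction to a fixed domain and linearization}

Let $X=X^\pm(t,\cdot)$ be diffeomorphisms of $\overline{\Omega^\pm}$ with $X(0)={\rm id}$, and put
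\[
B\circ X=\frac{(B_0\cdot\nabla)X}{\det\nabla X},\qquad U\circ X=\Pi X_t .
\]
Then \eqref{ind} holds. Every smooth solution arises in this way, for instance from the flow of $U$. The map $X$ is determined up to a time-dependent shift of labels along the lines of $B_0$. We use this freedom to make $X$ continuous across $\Gamma$.

Let $\iota$ be the normal reflection in a collar of $\Gamma$. For $a$ in the plus half of the collar, choose smoothly a complement $\mathcal G(a)\subset\mathbb R^3\times\mathbb R^3$ to the plane spanned by $(B_0^+(a),0)$ and $(0,B_0^-(\iota a))$. On $\Gamma$ we take the span of the diagonal and $(\n,0)$, which is a complement because the fields are not collinear. Near the other edge of the collar we take $(B_0^+)^\perp\times(B_0^-)^\perp$. Complements form an affine space, so these choices can be interpolated. We call $Y=X-{\rm id}$ {\it admissible} if
\[
(Y^+(a),Y^-(\iota a))\in\mathcal G(a)\ \mbox{ in the collar},\qquad Y\perp B_0\ \mbox{ outside it},\qquad Y^+=Y^-\ \mbox{ on }\Gamma .
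\]
These conditions are linear. They imply the first two conditions in \eqref{bc}, and that $X_t=V$ on $\Gamma$.

Conversely, a smooth solution has a unique admissible $Y$ as long as $X$ stays $C^1$-close to the identity. Indeed, the implicit function theorem determines the shifts pointwise from the first two conditions. For $a\in\Gamma$, the points $X^\pm(t,a)$ then lie on $\Gamma(t)$ and differ by a multiple of $\n(a)$, so they coincide.

We compute in local label coordinates $(s,y_2,y_3)$ in which $s$ increases along the lines $y={\rm const}$ of $B_0$ and the flux element is $dy_2\,dy_3$. Then $B\circ X=X_s/J$, where $J>0$ is the Jacobian. Near a point of $\Gamma$ we use two such charts, both on a half-space $x_3\ge0$ and agreeing on $\Gamma=\{x_3=0\}$, with
\[
(s,y_2,y_3)=(x_1,x_2,x_3)\ \mbox{ on the plus side},\qquad (s,y_2,y_3)=(x_2,x_1,x_3)\ \mbox{ on the minus side}.
\]
To get them, straighten the two transversal foliations of $\Gamma$. Then extend $y_2$ and a defining function $y_3$ as first integrals of $B_0$, and replace $y_3$ by a primitive of the flux density. From now on we often omit composition with $X$; the operators $\nabla$ and $\div$ remain Eulerian.

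A characteristic $x(t)=X(t,s(t),y)$ of \eqref{kin}, with $w=\dot s=(v-X_t\cdot b)/|X_s|$, obeys
\begin{equation}\label{part}
m\,\ddot x\cdot X_s=eE|X_s|-\mu\,\partial_s|B|.
\end{equation}
This is Lagrange's equation for $\frac m2|X_t+wX_s|^2-\mu|B|+e\int E|X_s|\,ds$, so its flow preserves $|X_s|^2ds\,dw$. Given $(X,E)$, we define $f$ by transport along this flow. The transported density is $\nu=|X_s|^2f$, and
\begin{equation}\label{force}
\mathcal F=\Pi(WX+\nabla q),\qquad p_\perp=\frac{|B|^2}{|X_s|}\sum\int\mu\nu\,dw\,d\mu,
\end{equation}
where
\[
W=\av{m}\partial_t^2+2\av{mw}\partial_t\partial_s+\Bigl(\av{mw^2}-\frac{|B|^2+p_\perp}{|X_s|^2}\Bigr)\partial_s^2 .
\]
In a chart we let $(\omega,k)$ refer to waves $\exp i(ks-\omega t)$. Thus we evaluate $Q,S,K$ at $(\omega+\tilde kX_t\cdot b,\tilde k)$, where $\tilde k=k/|X_s|$, and we express $I$ in terms of $w$. The symbol of $W$ is then $-Q$.

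Define the scalar
\[
P=\int_0^t\frac{\av{e(v-X_t\cdot b)}}{|B|}\,dt'=\int_0^t\sum\int ew\nu\,dw\,d\mu\,dt'.
\]
Since $\sum\int e\nu=-\partial_sP$, conditions \eqref{neu} are equivalent to $P=0$. Let $\Pi_0$ be the projection onto $B_0^\perp$, and let $\varpi$ be $X|_\Gamma$ followed by the nearest-point projection onto $\Gamma$. Our problem has become
\begin{equation}\label{red}
P(Y,E)=0,\qquad \mathcal P(Y,E):=\bigl(\Pi_0(\mathcal F\circ X),\ ((q^+-q^-)\circ X)\circ\varpi^{-1}\bigr)=0 .
\end{equation}
\par\bigskip

We next fix a calculus for the linearized equations. A {\it background} is a pair $\Xi=(X,E)$, defined for $|t|\le5T$, with $Y$ admissible and $X_t(0)$ given by the data. Let $|\Xi|_n$ be $1$ plus its $C^n$ norm. We assume a fixed bound on $|\Xi|_d$, where $d$ is a large fixed integer, and take $T$ small in terms of this bound. Constants are uniform in $\Xi$ unless stated otherwise.

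Put $\omega=\tau+i\gamma$ with $\gamma\ge1$, and $\Lambda_\parallel=(|\omega|^2+k^2)^{1/2}$. All $L^2$ products and norms carry the weight $\exp(-2\gamma t)$. A {\it parallel symbol} of order $j$ is a function of $(t,s,y,\omega,k)$ whose derivatives of order $i$ in $(\tau,k)$, and of any order in $(t,s,y)$, are $O(\Lambda_\parallel^{j-i})$. It is quantized in $(t,s)$, with $y$ as a parameter. Using a finite atlas and a partition of unity, set
\[
\|z\|_{n,l}=\sum_{|\alpha|\le n}\gamma^{n-|\alpha|}\|\Lambda_\parallel^l\partial^\alpha z\|,\qquad
\tn z_{n,l}=\|z\|_{n,l}+|\Xi|_{n+d}\|z\|_{0,l},
\]
where $\partial^\alpha$ involves all four variables. An operator has {\it order} $j$ if it is bounded from $\tn\cdot_{n,l+j}$ to $\tn\cdot_{n,l}$, uniformly for $\gamma\ge\gamma_n$, for every $n$ and all $l$ in a fixed bounded range. We write $\R_j$ for any such operator.

Our symbols are built from $\Xi$ by flows, compositions, algebraic operations and integrals. Their $n$-th derivatives therefore obey the finitely many symbol estimates we need with constants $C_n|\Xi|_{n+d-1}$. By interpolation,
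\begin{equation}\label{int}
|\Xi|_{i+d-1}\|z\|_{n-i+1,l}\le C_n\tn z_{n,l},\qquad 1\le i\le n+1 .
\end{equation}
Together with Leibniz' rule, this shows that symbols of order $j$ give operators of order $j$, and that the usual rules for principal symbols hold. We use the pseudodifferential calculus of \cite[\S\S18.5--18.6]{Ho}.

All our parallel symbols are holomorphic in $\omega$. Their operators are thus independent of $\gamma$ and causal, that is, they preserve vanishing for $t<t_0$. An operator of order $-1$ has norm $O(1/\gamma)$ as an operator of order $0$. Hence a causal operator of order $j$ with nonvanishing homogeneous principal symbol has a causal inverse of order $-j$, given by a parametrix and a Neumann series.

\begin{lemma}\label{avg}
Let $a$ be smooth, with bounded derivatives and compact support in $(r,w)$. The operator
\[
z\mapsto\int_0^\infty\!\!\int r^ja(t,s,y,r,w)\,z(t-r,s-rw,y)\,dw\,dr
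\]
has order $-j-1$ and principal symbol $j!\int a|_{r=0}\,\bigl(-i(\omega-kw)\bigr)^{-j-1}dw$.
\end{lemma}

\begin{proof}
The symbol is $\int_0^\infty\!\int r^ja\exp(i(\omega-kw)r)\,dw\,dr$, and it is $O(\gamma^{-j-1})$. The $w$-integral decays rapidly in $kr$, so the symbol is also $O(|k|^{-j-1})$. If $|\tau|\ge2|kw|$ on the support, $j+1$ integrations by parts in $r$ give $O(|\tau|^{-j-1})$. Differentiating in $(\tau,k)$, or subtracting $a|_{r=0}$ from $a$, raises $j$ by one.
\end{proof}

Consider a variation of $\Xi$ that vanishes to infinite order at $t=0$. Suppose first that $\delta X=Z$ is perpendicular to $X_s$. Then $\delta|X_s|=-Z\cdot b_s$, and
\[
\theta:=\delta|B|/|B|=-\div Z+\R_0Z .
\]
Let $\eta$ be the variation of $s$ along a characteristic, so that $\delta x=Z+\eta X_s$. Because $Z\cdot X_s=0$, the product $\ddot Z\cdot X_s$ contains only first derivatives of $Z$. So \eqref{part} gives
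\begin{equation}\label{eta}
\ddot\eta+a_1\dot\eta+a_0\eta=\frac{e|X_s|\delta E-\mu\,\partial_s(|B|\theta)}{m|X_s|^2}+a_2\cdot Z+a_3\cdot Z_t+a_4\cdot Z_s,
\end{equation}
with smooth coefficients depending on $(t,s,y,w,\mu)$. For any weight $\psi(w,\mu)$,
\[
\delta\!\int\psi\nu=-\partial_s\!\int\psi\eta\nu+\int\psi_w\dot\eta\nu,\qquad\mbox{and hence}\qquad \delta P=\sum\int e\eta\nu .
\]
The solution of \eqref{eta} is the integral of the right-hand side along the characteristic against a kernel $r+O(r^2)$, where $r$ is the time lag. For small $T$ we may replace $w$ by the mean velocity over the lag as integration variable. Then $\int\psi\eta\nu$ and $\int\psi\dot\eta\nu$ are operators as in Lemma \ref{avg}, with $j=1$ and $j=0$, applied to the terms on the right of \eqref{eta}.

We extend these operators to all times as follows. Taking for $s$ the flow time of $B_0$, cut off the kernels smoothly between $r=T$ and $r=2T$. In all coefficients, replace $t$ by a smooth compactly supported function of $t$ that is bounded by $2T$ and equals $t$ for $|t|\le T$. For variations vanishing at $t<0$, nothing changes on $[0,T]$.

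Writing symbols for their operators, we obtain from Lemma \ref{avg} and \eqref{force}
\begin{align}
|B|\,\delta P&=-S[e^2]\delta E+i\tilde kS[eh]\theta+\R_{-3}\delta E+\R_{-2}\theta+\R_{-1}Z,\label{dP}\\
\delta p_\perp&=2p_\perp\theta+i\tilde kS[eh]\delta E+\tilde k^2S[h^2]\theta+\R_{-2}\delta E+\R_{-1}\theta+\R_0Z.\notag
\end{align}
By (A2), the equation $\delta P=0$ determines $\delta E=\R_1\theta+\R_1Z$. The Eulerian variation $\pi=\delta(q\circ X)-Z\cdot\nabla q$ of the total pressure then satisfies
\[
\pi={\bf K}\theta+\R_0Z,
\]
where ${\bf K}$ has order $0$ and principal symbol $K$. It is invertible by (A2). The variations of the coefficients of $W$ have the form $\R_0\theta+\R_0Z$, and $\delta\Pi=\R_1Z$.

Now let $P=0$ on $[0,T]$, let $\delta X$ be admissible, and put $Z=\Pi\delta X$. A shift of labels changes neither the Eulerian fields nor the equation $P=0$. The Eulerian variations can thus be computed from $Z$ as above. By the choice of $\mathcal G$, admissible variations correspond bijectively to fields $Z\perp b$ with $Z^+\cdot\n=Z^-\cdot\n$ on $\Gamma$, and $\delta X(a)$ is a linear function of $Z(a)$ and $Z(\iota a)$. Therefore, on $\{\delta P=0\}$, prescribing $\delta\mathcal P$ is equivalent to solving
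\begin{equation}\label{lin}
\begin{gathered}
\Pi(WZ+\nabla\pi)+\R_1Z+\R_0\pi+\mathcal CZ=F_0,\qquad -\div Z-{\bf K}^{-1}\pi+\R_0Z=F_1,\\
Z^+\cdot\n=Z^-\cdot\n,\qquad \pi^+-\pi^-+a_5\,Z\cdot\n=g\quad\mbox{on }\Gamma,
\end{gathered}
\end{equation}
with $F_1=0$. Here $\mathcal CZ=\Pi(\delta X\cdot\nabla\mathcal F)$ contains no derivative of $Z$. In the last equation, the variation of $\varpi^{-1}$ cancels the contribution of the tangential part of $\delta X$. We denote the operator in \eqref{lin} by $\mathcal L$.

In a chart, write $Z=J^{-1}\sum_i\xi_i\,\Pi X_{y_i}$, with $i=2,3$, and put
\[
c_i=\frac{X_{y_i}\cdot X_s}{|X_s|^2},\quad G_{ij}=\frac{\Pi X_{y_i}\cdot\Pi X_{y_j}}J,\quad
\Theta_i^*=\partial_{y_i}-c_i\partial_s,\quad \Theta\xi=\partial_s(c\cdot\xi)-\sum_i\partial_{y_i}\xi_i .
\]
Then $\Theta\xi=-J\,\div Z$ and $X_{y_i}\cdot\Pi\nabla\pi=\Theta_i^*\pi$. With $N=J/K$, the principal part of \eqref{lin} is
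\begin{equation}\label{mod}
\begin{gathered}
W(G\xi)+\Theta^*\pi=F_0,\qquad\Theta\xi-N\pi=F_1\qquad\mbox{on each side},\\
\xi_3^\pm=\pm\varphi,\qquad \pi^+-\pi^-=g\qquad\mbox{for }x_3=0 .
\end{gathered}
\end{equation}
Here $\varphi$ is the normal displacement of the interface times the area element.

Let $\Lambda$ be the multiplier $(|\omega|^2+|\ell|^2)^{1/2}$, where $\ell$ is dual to $(x_1,x_2)$, and let $|z|_l=\|\Lambda^lz\|_{L^2(\mathbb R\times\Gamma)}$. For $\bu=(\xi,\pi,\varphi)$ and $\bF=(F_0,F_1,g)$ define, summing over both sides,
\[
\|\bu\|_{\mathcal X^n}=\|\xi\|_{n,1}+\|\pi\|_{n,0}+|\varphi|_{n+1/2},\qquad
\|\bF\|_{\mathcal Y^n}=\|F_0\|_{n,0}+\|F_1\|_{n,1}+|g|_{n+1/2}.
\]
Let $\tn\bu_n=\|\bu\|_{\mathcal X^n}+|\Xi|_{n+d}\|\bu\|_{\mathcal X^0}$, and define $\tn\bF_n$ likewise. All terms omitted in \eqref{mod} are bounded from $\mathcal X^n$ to $\mathcal Y^n$ in these norms. So are the commutators with cutoff functions that are continuous across $\Gamma$.

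\section{Landau damping and the energy estimate}

We begin with the sign of the resonant term. Write $K(z)=K(z,1)$, and note that $K(-\bar\omega,-k)=\overline{K(\omega,k)}$.

\begin{lemma}\label{sign}
Assume {\rm(A3)} at $x$, and that $S[e^2]\ne0$ for $\Im\omega\ge0$. For real $z\notin I$ we have $\epsilon_I(z)\Im K(z)\ge0$. Equality holds only if every $f$ vanishes at $v=z$ and beyond. In that case $K$ is positive and nonincreasing as its argument moves from $z$ away from $I$.

If {\rm(A)} holds and $0\in I$, then every real $(\omega,k)\ne0$ with $\omega\notin kI$ has a conic neighborhood in $\{\gamma\ge0\}$ on which
\begin{equation}\label{good}
\Im(\omega N)\ge c\gamma,\qquad c>0,
\end{equation}
for all backgrounds at all points sufficiently close to $(0,x)$.
\end{lemma}

\begin{proof}
Let $\alpha=S[eh]/S[e^2]$. Since $S[e(h-e\alpha)]=0$,
\[
K(z)=|B|^2+2p_\perp+\int\frac{H'(v)}{v-z}\,dv,\qquad H(v)=\sum\int\frac{|h-e\alpha|^2}m f|B|\,d\mu .
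\]
By Plemelj's formula, $\Im K(z)$ is a positive multiple of $H'(z)$ for real $z$. This gives the sign. If $H'(z)=0$, then $\partial_vf(z,\mu)=0$ for all $\mu$, because $h-e\alpha$ vanishes for at most one $\mu$. By (A3), $f$ vanishes at $z$ and beyond. For $z'$ in that range,
\[
K(z')=|B|^2+2p_\perp+\min_{\alpha\in\mathbb R}\Bigl\langle\frac{(h-e\alpha)^2}{m(z'-v)^2}\Bigr\rangle,
\]
which is positive and monotone as claimed.

Now let $0\in I$. At $(0,x)$ and the given frequency, either $\Im(\omega N)>0$, or else $\Im(\omega N)=0$ and, by the Cauchy--Riemann equations,
\[
\partial_\gamma\Im(\omega N)=N+\tau\partial_\tau N\ge N>0 .
\]
The second case includes $k=0$. Both strict inequalities persist under small perturbations.

It remains to check that $\Im(\omega N)\ge0$ at $\gamma=0$ for the perturbed state. Along the flow of \eqref{part},
\[
\partial_wf=(1+O(t))\,\partial_wf_0+O(t)\,\partial_sf_0 .
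\]
By the second part of (A3), $\epsilon_I\partial_wf\ge0$ therefore persists outside any given neighborhood of $I$, near $x$ and for small $|t|$. This weak sign is all that the Plemelj argument uses.
\end{proof}

Fix $x_0\in\Gamma$. We regard \eqref{mod} as a problem on two copies of $\mathbb R\times\mathbb R^3_+$. For this we compose its coefficients with a smooth map of the half-space into a small half-ball about $x_0$, equal to the identity near $x_0$. If the ball and $T$ are small, the homogeneous symbols are everywhere $\varepsilon$-close, on the unit sphere, to their {\it frozen} values at $(0,x_0)$. The number $\varepsilon$ will depend only on the data. Since $X_t=V$ on $\Gamma$, the frozen symbols are those in condition (S).

\begin{proposition}\label{basic}
For $\gamma\ge\gamma_0$, smooth decaying solutions of \eqref{mod} satisfy
\[
\gamma\|\bu\|_{\mathcal X^0}\le C\|\bF\|_{\mathcal Y^0}.
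\]
\end{proposition}

\begin{proof}
Write $\mathsf u=\|\bu\|_{\mathcal X^0}$, $\mathsf f=\|\bF\|_{\mathcal Y^0}$ and $\|\cdot\|_l=\|\cdot\|_{0,l}$.

{\it Step 1: the interface.} On each side, the second equation in \eqref{mod} gives
\[
\|\Lambda^{-1}\Lambda_\parallel\partial_3\xi_3\|\le C(\|\xi\|_1+\|\pi\|+\|F_1\|).
\]
Apply the trace inequality $|z|_{-1/2}^2\le2\|z\|\,\|\Lambda^{-1}\partial_3z\|$ to $z=\Lambda_\parallel\xi_3$. The two field directions are $\partial_1$ and $\partial_2$, so $\Lambda\le\Lambda_\parallel^++\Lambda_\parallel^-$. Hence
\begin{equation}\label{tr}
|\varphi|_{1/2}\le C(\|\xi\|_1+\|\pi\|+\mathsf f/\gamma).
\end{equation}

{\it Step 2: splitting the frequencies.} On the half-sphere $\Lambda=1$, $\gamma\ge0$, let $\mathcal O$ be the relatively open set where \eqref{lop} holds for the frozen symbols. By (S), its complement is a compact set of real frequencies with $\omega\notin k^\pm I^\pm$ for both signs. By Lemma \ref{sign}, the complement has a neighborhood $\mathcal O'$ on which \eqref{good} holds on both sides and $\Lambda_\parallel^\pm\ge c\Lambda$. Choose real smooth functions $\chi_1,\chi_2$ of $(\tau,\gamma,\ell)$, homogeneous of degree $0$ and supported in $\mathcal O$ and $\mathcal O'$ respectively, with $\chi_1^2+\chi_2^2=1$.

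If $A$ has a parallel symbol of order $j$, the symbol of $[\chi_i,A]$ and its derivatives are $O(\Lambda^{-1}\Lambda_\parallel^j)$. Indeed, the remainder in the composition formula involves only frequency derivatives of $\chi_i$ and space-time derivatives of the symbol of $A$. The corresponding operator bounds follow from the Calder\'on--Vaillancourt theorem.

{\it Step 3: an elliptic estimate.} We claim that
\begin{equation}\label{ell}
\|\Lambda\chi_1\pi\|\le C(\mathsf u+\mathsf f).
\end{equation}
Let $\|\psi\|_{H^1}=\|\Lambda\psi\|+\|\partial_3\psi\|$, and denote the dual norm by $\|\cdot\|_*$. The first equation in \eqref{mod} gives $G^{-1}\Theta^*\pi+W\xi=O(\mathsf u+\mathsf f)$ in $L^2$. Pair this with $\Theta^*\psi$ and use Green's formula
\begin{equation}\label{green}
(z,\Theta^*\psi)=(\Theta z,\psi)-(z_3,\psi)_\Gamma .
\end{equation}
We have $\Theta W\xi=WN\pi+WF_1+[\Theta,W]\xi$. The last commutator is a second-order operator in $(t,s)$ only, so the last two terms are $O(\mathsf u+\mathsf f)$ in $\|\cdot\|_*$. On each side we get
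\begin{equation}\label{trans}
(G^{-1}\Theta^*\pi,\Theta^*\psi)+(WN\pi,\psi)\mp(W\varphi,\psi)_\Gamma=O\bigl((\mathsf u+\mathsf f)\|\psi\|_{H^1}\bigr).
\end{equation}
Together with $\pi^+-\pi^-=g$, this is a transmission problem for $(\pi^+,\pi^-,\varphi)$.

Freeze its coefficients and take the Fourier transform in $(t,x_1,x_2)$. In terms of the Euclidean distance $r$ from the interface, the homogeneous problem is
\[
\partial_r^2\pi^\pm=(\kappa^\pm)^2\pi^\pm,\qquad \partial_r\pi^\pm(0)=\pm Q^\pm\varphi,\qquad \pi^+(0)=\pi^-(0),
\]
up to a positive factor in $\varphi$. On $\mathcal O$ both Neumann problems are uniquely solvable, and the last condition reduces to $\Delta\varphi=0$. So the frozen operator is invertible there. It depends continuously on the frequency, also at $\omega=k^\pm=0$. By compactness and homogeneity, for functions with frequencies in ${\rm supp}\,\chi_1$, the norm $\|\pi\|_{H^1}+|\varphi|_{3/2}$ is bounded by the $\|\cdot\|_*$ norm of the source plus $|g|_{1/2}$.

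Between these norms the variable operator differs from the frozen one by at most $C_0\varepsilon+C\gamma^{-1/2}$, where $C_0$ depends only on the data. For $WN$ this follows from G\aa rding's inequality for parallel symbols; the other terms are differential. We fix $\varepsilon$ small enough to absorb the difference.

Finally, replace $\psi$ by $\chi_1\psi$ in \eqref{trans} and move $\chi_1$ onto the unknowns. By Step 2 the commutators contribute at most
\[
C\bigl(\|\pi\|+\|\Lambda^{-1}\partial_3\pi\|+|\varphi|_{1/2}\bigr)\|\psi\|_{H^1}.
\]
The first equation in \eqref{mod} gives $\|\Lambda^{-1}\partial_3\pi\|\le C(\mathsf u+\mathsf f)$. This proves \eqref{ell}.

{\it Step 4: the secondary symmetrization.} Pair the first equation in \eqref{mod} with $\partial_t\xi$. By (A1) and $0\in I^\pm$, the coefficient of $\partial_s^2$ in $W$ is negative. The classical energy identity then gives
\begin{equation}\label{wave}
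\Re(WG\xi,\partial_t\xi)\ge(c\gamma-C)\|\xi\|_1^2 .
\end{equation}
Since $\partial_t\xi_3^\pm=\pm\partial_t\varphi$, the boundary terms from \eqref{green} add up to $-(g,\partial_t\varphi)_\Gamma=O(\mathsf u\mathsf f)$. Moreover $\Theta\partial_t\xi=\partial_tN\pi+O(\mathsf u+\mathsf f)$ in $L^2$. Summing over both sides,
\begin{equation}\label{en}
c\gamma\|\xi\|_1^2+\Re(\partial_tN\pi,\pi)\le C\mathsf u(\mathsf u+\mathsf f).
\end{equation}
By Step 2, the second term equals $\sum_i\Re(\partial_tN\chi_i\pi,\chi_i\pi)+O(\mathsf u^2)$.

On $\mathcal O'$ the principal symbol $-i\omega N$ is a classical symbol in $(\tau,\gamma,\ell)$, with real part at least $c\gamma$. The sharp G\aa rding inequality states that a classical symbol of order one with nonnegative real part defines an operator whose real part is bounded below on $L^2$ \cite[Theorem 18.6.7]{Ho}. Apply it to $-i\omega N-c\gamma$, cut off to $\mathcal O'$. The term with $i=2$ is then at least $c\gamma\|\chi_2\pi\|^2-C\mathsf u^2$.

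The term with $i=1$, and also $\gamma\|\chi_1\pi\|^2$, are bounded in absolute value by $C\|\Lambda\chi_1\pi\|\,\|\pi\|$. By \eqref{ell} this is at most $C\mathsf u(\mathsf u+\mathsf f)$. Combining \eqref{en} and \eqref{tr}, we find
\[
\gamma\mathsf u^2\le C\mathsf u(\mathsf u+\mathsf f)+C\mathsf f^2/\gamma ,
\]
which proves the proposition for large $\gamma$.
\end{proof}

The same estimate holds for the model problem on $\mathbb R\times\mathbb R^3$ at an interior point. There Step 1 is absent, and we replace $\partial_t$ by $\partial_t+\lambda\partial_s$ with a constant $\lambda\in I$. The cutoffs depend on the full wave vector. The frozen symbol in \eqref{trans} is $J(|k_\perp|^2-Q/K)$, where $k_\perp$ is the part of the physical wave vector perpendicular to $B$. By (A2) it does not vanish for $\gamma>0$ or for $\omega\in kI$.

\section{Existence of nonplanar sheets}

\begin{proposition}\label{global}
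For $n\ge1$ and $\gamma\ge\gamma_n$, problem \eqref{lin} has a unique solution $\bu\in\mathcal X^n$ for every $\bF\in\mathcal Y^n$, and
\begin{equation}\label{tame}
\gamma\tn\bu_n\le C_n\tn\bF_n .
\end{equation}
For smooth $\bF$ with compact support, $\bu$ is smooth and independent of $\gamma$. The solution operator is causal.
\end{proposition}

\begin{proof}
{\it Higher derivatives in the model.} We first prove \eqref{tame} for smooth solutions of \eqref{mod}. Put $\mathsf r=\tn\bF_n+\tn\bu_n$. Let $A_j$ be the part of $\|\bu\|_{\mathcal X^n}$ with at most $j$ derivatives in $x_3$.

The derivatives $\partial_{y_i}$ occur in \eqref{mod} with constant coefficients, so differentiating the system produces only parallel commutators. By \eqref{int} these are $O(\mathsf r)$ in $\mathcal Y^0$. Tangential derivatives preserve the boundary conditions, and Proposition \ref{basic} gives $\gamma A_0\le C\mathsf r$.

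For the normal derivatives we use
\begin{equation}\label{nor}
\partial_3\pi=F_{0,3}-W(G\xi)_3+c_3\partial_s\pi,\qquad
\partial_3\xi_3=\partial_s(c\cdot\xi)-\partial_{y_2}\xi_2-N\pi-F_1 .
\end{equation}
Applying up to $n-1$ derivatives, at most $j$ of them normal, bounds the contributions of $\pi$ and $\xi_3$ to $A_{j+1}$ by $C(A_j+\mathsf r/\gamma)$.

For $\xi_2$ we introduce the curl $\zeta=\Theta_3^*(G\xi)_2-\Theta_2^*(G\xi)_3$. The commutators $[\Theta_i^*,W]$ and $[\Theta_3^*,\Theta_2^*]$ contain only $\partial_t$ and $\partial_s$, so
\[
W\zeta=\Theta_3^*F_{0,2}-\Theta_2^*F_{0,3}+\R_2\xi+\R_1\pi .
\]
The energy estimate \eqref{wave} for $W$ has no boundary term, and it yields $\gamma\|\zeta\|_{n-1,1}\le C\mathsf r$. Since $G_{22}>0$, we can express $\partial_3\xi_2$ through $\zeta$, $\partial_3\xi_3$, $\xi$ and tangential derivatives of $\xi$. Thus $A_{j+1}\le C(A_j+\mathsf r/\gamma)$. Adding the estimate of Proposition \ref{basic} multiplied by $|\Xi|_{n+d}$, we get $\gamma\tn\bu_n\le C_n\mathsf r$. This gives \eqref{tame} for $\gamma\ge\gamma_n$.

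{\it Existence in the model.} Pair \eqref{mod} with $\bu'=(\xi',\pi',\varphi')$, where $\xi_3'^\pm=\pm\varphi'$ on $\Gamma$. By \eqref{green} the result is the sum over both sides of
\[
(WG\xi,\xi')+(\pi,\Theta\xi')+(\Theta\xi,\pi')-(N\pi,\pi').
\]
Up to lower-order terms, the adjoint problem is thus \eqref{mod} with the symbols $Q$ and $N$ conjugated. Proposition \ref{basic} holds for it too, if we use the adjoint of $\partial_t$ as multiplier. All real parts are unchanged, and $\kappa^\pm$ and $\Delta$ are conjugated.

Let $\Lambda_L=(L^2+\Lambda^2)^{1/2}$. Conjugation by $\Lambda_L^{-l}$ changes the adjoint problem by an operator $\mathcal X^0\to\mathcal Y^0$ of norm at most $C_l+C(l,\Xi)/L$. The two terms come from the first term and the remainder of the composition formula. For large $L$, the adjoint estimate therefore holds with $\Lambda_L^{-l}$ inserted, for $\gamma$ above a threshold independent of $\Xi$.

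By the Hahn--Banach theorem, for smooth compactly supported $\bF$ there is a weak solution with $\Lambda^{l-1}\bu\in L^2$. It gains normal derivatives from \eqref{nor} and from $W(G\xi)_2=F_{0,2}-\Theta_2^*\pi$, each at the cost of a bounded number of tangential ones. For large $l$ it is regular enough to satisfy the boundary conditions classically, and for \eqref{tame} to apply. By density the model has a right inverse $\mathcal Y^n\to\mathcal X^n$ that satisfies \eqref{tame}. Interior models are treated in the same way, with all derivatives tangential.

{\it Patching.} Cover $\overline{\Omega^\pm}$ by finitely many model neighborhoods, with right inverses $\mathcal S_j$. Take a subordinate partition of unity $\psi_j$, and cutoffs $\tilde\psi_j$ equal to $1$ near ${\rm supp}\,\psi_j$, all continuous across $\Gamma$. By the last paragraph of Section 2,
\[
\mathcal L\sum_j\tilde\psi_j\mathcal S_j\psi_j=I+O(C_n/\gamma)
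\]
in the norm $\tn\cdot_n$. A Neumann series gives a solution satisfying \eqref{tame}. Uniqueness follows by applying Proposition \ref{basic} to each $\psi_j\bu$ and absorbing the errors.

{\it Causality.} Let $\mathcal L_\gamma=\exp(-\gamma t)\mathcal L\exp(\gamma t)$ for complex $\gamma$ with large real part. Differentiating a symbol in $\omega$ lowers its order, so $\mathcal L_\gamma-\mathcal L_{\gamma_n}$ is a holomorphic family of bounded operators $\mathcal X^n\to\mathcal Y^n$. Hence $\exp(\gamma t)\mathcal L_\gamma^{-1}\exp(-\gamma t)\bF$ is holomorphic in $\gamma$. It does not depend on $\Im\gamma$, so it is constant. Therefore $\bu$ is independent of $\gamma$, and smooth since $n$ is arbitrary. If $\bF=0$ for $t<t_0$, letting $\gamma\to\infty$ in the estimate for $n=0$ gives $\bu=0$ for $t<t_0$.
\end{proof}

\begin{remark}\rm
Estimate \eqref{tame} loses no derivatives and uses all normal derivatives, whereas the fluid theory \cite{CW,T09} works in anisotropic spaces. The reason is that $N$ is bounded. In fluid MHD the function $K$ vanishes at the cusp speed, and Landau damping removes this zero.
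\end{remark}

We use the Nash--Moser theorem in Hamilton's form \cite[Theorems II.3.1.1 and III.1.1.1]{Ha}. Suppose that a smooth tame map between tame Fr\'echet spaces has an invertible derivative on an open set, and that the family of inverses is continuous and tame. Then the map has smooth tame local inverses. In our setting continuity follows from the tame bounds and the identity $A^{-1}-A'^{-1}=A^{-1}(A'-A)A'^{-1}$.

Call a smooth function on $[0,T]\times\overline{\Omega^\pm}$ or $[0,T]\times\Gamma$ {\it flat} if it vanishes to infinite order at $t=0$. Flat functions, and flat admissible fields, form tame spaces, as one sees with Seeley's extension operator. We extend them by zero for $t<0$ and by that operator for $t>T$. The maps $P$ and $\mathcal P$ are smooth and tame, being composed of differential operators, flows, compositions, inverses of diffeomorphisms and integrals. If the inverses of the derivative of such a map are causal, then so are its local inverses, by integration along segments in the target.

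\begin{proof}[Proof of Theorem \ref{t1}]
{\it A formal solution.} The data determine $X_t(0)$ modulo $B_0$, hence completely by the condition involving $\mathcal G$. In the same way, $\partial_t^j\mathcal F=0$ at $t=0$ determines $\partial_t^{j+2}X(0)$ from lower derivatives of $X$ and from $\partial_t^iE(0)$, $i<j$. The equation $\partial_t^{j+2}P=0$ then determines $\partial_t^jE(0)$, whose coefficient is $\av{e^2/m}/|B|>0$.

By compatibility, these series satisfy $X^+=X^-$ and $q^+=q^-$ on $\Gamma$. Borel's construction gives $(Y^a,E^a)$, with $Y^a$ admissible, for which $P$ and $\mathcal P$ are flat. Choose $T$ so small that the preceding results hold for all backgrounds within $C^d$-distance $2$ of this pair.

{\it The constraint.} By \eqref{dP}, $\partial_EP$ is elliptic of order $-2$ and has a causal tame inverse. Hence $(Y,E)\mapsto(Y,P)$ is locally invertible on flat perturbations of $(Y^a,E^a)$.

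Let $P^a=P(Y^a,E^a)$. The translates $P^a(t-T')$, extended by zero, converge to $P^a$ in $C^\infty$ as $T'\to0$. (This device is taken from \cite{Ha2}.) For small $T'$ there is therefore $E^b$ close to $E^a$ with $P(Y^a,E^b)=P^a(\cdot-T')$, which vanishes on $[0,T']$. Replace $T$ by $T'$ and apply the theorem again at $(Y^a,E^b)$. We get a smooth tame causal map $Y\mapsto E[Y]$, defined near $Y^a$, with $P(Y,E[Y])=0$.

{\it The remaining equations.} Inverting the derivative of $Y\mapsto\mathcal P(Y,E[Y])$ amounts to solving \eqref{lin} with $F_1=0$. Extend a flat source to a compactly supported one. Proposition \ref{global} gives a flat solution, and \eqref{tame} with Sobolev's inequality gives tame bounds on $[0,T]$. By causality this solution is unique on $[0,T]$ and independent of the extensions.

So the map is locally invertible near $Y^a$. Translating the flat residual in time once more, we obtain $Y$ for which \eqref{red} holds on some interval $[0,T'']$. This is the required solution.

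{\it Uniqueness.} Suppose that another smooth solution agrees with ours on $[0,t_0]$, where $0\le t_0<T''$. It has an admissible representation $(Y',E')$ slightly beyond $t_0$. The difference from $(Y,E)$ vanishes to infinite order at $t_0$; for $t_0=0$ this follows from the recursion above.

Multiply the difference by a cutoff that equals $1$ for $t\le t_0+\delta$ and $0$ for $t\ge t_0+2\delta$. The product tends to zero in $C^\infty$ as $\delta\to0$. Adding it to $(Y,E)$ gives a pair in the neighborhoods where both maps are invertible, and this pair solves \eqref{red} up to time $t_0+\delta$. By causality of the two local inverses it equals $(Y,E)$ up to that time. Hence the solutions agree on $[0,T'']$.
\end{proof}

\section{Stability and instability of planar sheets}

\begin{proof}[Proof of Theorem \ref{t2}]
We first check (A) for a single-peaked state and any compact $I$ with $u\in I\subset(u-c_A,u+c_A)$. Conditions (A1) and (A3) are clear. For (A2), take the frame with $u=0$. The case $k=0$ is immediate, so let $k=1$ and $\omega=z$. Then
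\[
S[e^2]=-\int\frac{v\beta(v)}{v-z}\,dv,\qquad zS[e^2]=-\int\frac{v^2\beta(v)}{v-z}\,dv,
\]
where $\beta=-v^{-1}\sum\int(e^2/m)\,\partial_vf\,|B|\,d\mu\ge0$ is smooth and even. So $S[e^2]\ne0$ for $\Im z>0$. On the real axis, $S[e^2]$ is negative at $z=0$, nonreal at the other points where some $f$ is positive, and positive elsewhere.

By Lemma \ref{sign} with $I=\{0\}$, we have $z\,\Im K(z)\le0$ for real $z$. With the mirror condition, the lemma also gives $K(z)\notin(-\infty,0]$ there. The function $(K(z)-K(0))/z$ is holomorphic in the upper half-plane, continuous up to the axis, and tends to zero at infinity. The maximum principle gives
\[
\Im(K(z)/z)\le\Im(K(0)/z)<0\qquad\mbox{for }\Im z>0 .
\]
Thus $K\neq0$ and $\Im(\omega/K)>0$ for $\gamma>0$. In any frame with $|u|<c_A$,
\begin{equation}\label{Qs}
\Im(\bar\omega Q)=\gamma\rho\bigl(|\omega|^2+(c_A^2-u^2)k^2\bigr)>0\qquad\mbox{for }\gamma>0 .
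\end{equation}
Hence $Q/K\notin[0,\infty)$ for $\gamma>0$. The same holds for $\omega\in kI$, $k\neq0$, where $Q<0$. This proves (A). It also shows that $(\kappa^\pm)^2\notin(-\infty,0]$ for $\gamma>0$.

Now use the frame of (S). The identity $\kappa=(|\kappa|^2+\kappa^2)/(2\Re\kappa)$ gives, on each side,
\[
\frac{\omega\kappa}Q=\frac{|\kappa|^2+|\ell|^2-k^2}{2\Re\kappa}\,\frac\omega Q-\frac1{2\Re\kappa}\,\frac\omega K .
\]
If $\gamma>0$ and $\Im(\omega/K^\pm)\ge0$ on both sides, then by \eqref{Qs} this expression has negative imaginary part on both sides. Taking reciprocals and adding, we get $\Im(\Delta/\omega)>0$. In particular, $\Delta$ has no zeros with $\gamma>0$ when $\vartheta=0$, and none when $\ell=0$.

As $\vartheta$ varies, the zeros with $\gamma>0$ on the unit sphere cannot accumulate at a real frequency. At $\omega\in k^+I^+\cup k^-I^-$ this is excluded by hypothesis and continuity. At the other real frequencies it is excluded by \eqref{good}, whose proof applies equally to nearby values of $\vartheta$. So the set of $\vartheta$ for which such a zero exists is closed. It is open by Hurwitz's theorem and does not contain $0$. Hence it is empty, and (S) holds.

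For $u^\pm=0$, the real frequencies in question are those with $\omega=0$. There $\kappa^\pm>0$ and $Q^\pm=-\rho^\pm(c_A^\pm k^\pm)^2$. Since $k^+$ and $k^-$ do not both vanish, $\Delta<0$. By compactness, the hypothesis holds for all small $u^\pm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
(a) For constant states the lower-order terms in \eqref{lin} vanish. Let $r$ be the distance from the interface, and put
\[
\pi^\pm=\exp\bigl(i(\ell\cdot x-\omega t)-\kappa^\pm r\bigr),\qquad Z^\pm=\Pi\nabla\pi^\pm/Q^\pm .
\]
The interior equations hold by the definition of $\kappa^\pm$, and $\pi^+=\pi^-$ on the interface. The normal displacements agree exactly when $\Delta=0$. The perturbations of $E$ and $f$ follow from \eqref{dP} and \eqref{eta}. Replacing $(\omega,\ell)$ by $(j\omega,j\ell)$ gives the growth rate $j\,\Im\omega$ for any $j>0$.

(b) The rescaling replaces $Q^-(\omega,k)$ and $K^-(\omega,k)$ by their values at $(\sqrt M\omega,k)$. Take $|\ell|=1$ with $\ell\perp b^-$, so that $k^-=0$ and $k^+\ne0$. Let $\rho$ be the density on the minus side before rescaling, and $K_0=|B^-|^2+2p_\perp^-$. As $M\to\infty$,
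\[
\Delta(z/\sqrt M,\ell)\to\frac{\rho z^2}{\kappa}-\zeta,\qquad \kappa^2=1-\frac{\rho z^2}{K_0},\qquad \zeta=-\frac{Q^+}{\kappa^+}\Big|_{\omega=0},
\]
locally uniformly for $\Im z>0$. At $\omega=0$ we have $Q^+<0$, and $K^+$ is nonreal by Lemma \ref{sign} with $I=\{u^+\}$. Hence $\Re\zeta>0$ and $\Im\zeta\ne0$.

The limit vanishes when $K_0\kappa^2+\zeta\kappa-K_0=0$. The roots of this equation have product $-1$, and their sum is not imaginary. So one of them has $\Re\kappa>0$. The corresponding value $z^2=\zeta\kappa/\rho$ is not real, for otherwise $\kappa^2$, $\kappa$ and $\zeta$ would all be real. The limit thus has a zero with $\Im z>0$. By Hurwitz's theorem, so does $\Delta$ for all large $M$.
\end{proof}

\end{document}
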